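\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\def\a{{\mathfrak a}} \def\b{{\mathfrak b}} \def\g{{\mathfrak g}}
\def\k{{\mathfrak k}} \def\m{{\mathfrak m}} \def\n{{\mathfrak n}}
\def\p{{\mathfrak p}} \def\q{{\mathfrak q}} \def\t{{\mathfrak t}}
\def\C{{\mathbb C}} \def\R{{\mathbb R}} \def\Z{{\mathbb Z}}
\def\CE{{\cal E}} \def\CF{{\cal F}} \def\CO{{\cal O}}
\def\ga{\gamma} \def\Ga{\Gamma} \def\la{\lambda} \def\ph{\varphi}
\def\bs{\backslash} \def\lap{\triangle}
\def\Ad{\operatorname{Ad}} \def\ad{\operatorname{ad}}
\def\tr{\operatorname{tr}} \def\vol{\operatorname{vol}}
\def\ind{\operatorname{ind}} \def\cl{\operatorname{cl}}
\def\Det{\operatorname{Det}} \def\Ell{\operatorname{Ell}}
\def\Re{\operatorname{Re}}
\def\prf{\noindent{\bf Proof: }}
\def\qed{\hfill$\Box$\medskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

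\begin{document}

\title{Equivariant torsion and closed geodesics:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\tableofcontents

\bigskip
\begin{center}{\bf Introduction}\end{center}

D. Fried \cite{Fr} expressed the holomorphic torsion of a compact complex hyperbolic manifold through a zeta function of closed geodesics. A. Deitmar extended this to Hermitian locally symmetric spaces of any rank \cite{D2,D3} and, in \cite{D1}, to the equivariant torsion of a holomorphic involution. Here we give a short proof of the main theorem of \cite{D1}.

The known proof has two halves. The heat trace is evaluated by Harish-Chandra's Fourier inversion of orbital integrals. The zeta functions are then continued by a second trace formula, which needs pseudo-coefficients and the Hecht--Schmid character formula. Moscovici and Stanton \cite{MS} treat the non-equivariant case with heat kernels, but only for some groups and under an Ansatz that does not always hold. Our proof uses neither characters of infinite dimensional representations nor the Plancherel formula. It has no case distinctions and never computes an elliptic term of the trace formula.

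The setting is as follows. Let $X=G/K$ be a Hermitian symmetric space of noncompact type, where $G$ is the identity component of the isometry group. Let $\Ga\subset G$ be a cocompact lattice which is {\bf neat}: no $\Ad(\ga)$ with $\ga\in\Ga$ has a root of unity other than $1$ as an eigenvalue. Let $g\in G$ normalize $\Ga$, with $g^2\in\Ga$, so that $g$ induces an involution $g_\Ga$ of $X_\Ga=\Ga\bs X$. Let $\ph$ be a finite dimensional unitary representation of $\Ga'=\Ga\cup\Ga g$. It defines a flat Hermitian bundle on $X_\Ga$ together with a lift of $g_\Ga$ to an involution.

Write $\Ell(\Ga g)$ for the finite set of elliptic $\Ga$-conjugacy classes in $\Ga g$. For a Cartan subgroup $H$ of splitrank one, write $\CE_H(\Ga g)$ for the set of nonelliptic classes that are conjugate in $G$ into $H$. Section 2 attaches to $H$ a number $b_H>0$ and finitely many graded modules $E=E_{H,d}$, labelled by numbers $d>0$. Each has a zeta function
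\begin{equation}\label{zeta}
Z_{E,\ph}(s)=\exp\left(-\sum_{[\ga]\in\CE_H(\Ga g)}
\frac{\chi_{_1}(\Ga_\ga)\,L^M(\ga,E)\tr\ph(\ga)}{\det(1-\ga^{-1}|\n)}\,
\frac{e^{-sl_\ga}}{\mu_\ga}\right).
\end{equation}
Here $l_\ga$ and $\mu_\ga$ are the length and multiplicity of the closed geodesics of $\ga$, and $\n$ carries the expanding part of their Poincar\'e map. The first higher Euler number $\chi_{_1}$ and the monodromy factor $L^M$ are recalled in Section 2. We show that these functions are meromorphic on $\C$, and that as $s\to0$
$$
\prod_{H,d}Z_{E_{H,d},\ph}(s+b_H+d)\ \sim\ c^g(X_\Ga,\ph)\,
\frac{T_{g,hol}(X_\Ga,\ph)}{\prod_{[\ga]\in\Ell(\Ga g)}T^{(2)}_{\ga,hol}(X_\Ga)^{\tr\ph(\ga)}}\ s^{n_0}.
$$
The constants $c^g(X_\Ga,\ph)$ and $n_0$ are given in Theorem \ref{main}. The group $G$ need not be simple.

Two observations carry the proof. First, by the Thom isomorphism each $E_{H,d}$ is the restriction of a virtual $K$-module which vanishes in all other geodesic directions (Lemma \ref{lift}). So every zeta function has a heat kernel of its own. Second, twisting $\ph$ by a suitable virtual finite dimensional representation of $G$ removes the elliptic terms. The twisted zeta functions are then visibly meromorphic, and the binomial theorem recovers the untwisted one from them (Theorem \ref{cont}).

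To our knowledge these two steps are new, but both have ancestors. Lifting to virtual $K$-types is the standard method in rank one \cite{MV,BO}, and Shen \cite{Sh} uses it in fundamental rank one. Trace formulas with non-unitary twists are due to M\"uller \cite{Mu}, and twists by representations of $G$ produce shifted Selberg zeta functions in Wotzke's thesis \cite{Wo}. The identity (\ref{restr}), the geometric form of the coefficients and the final Mellin transform are as in \cite{D1,D2,MS}. Lemmas \ref{descent} and \ref{index} are versions of Harish-Chandra's descent and of the McKean--Singer argument. No result of \cite{D1,D2,D3,MS} is used.

Proposition \ref{explicit} translates our definitions into those of \cite{D1}. The statement printed in the arXiv version of \cite{D1}, to which we refer throughout, needs four corrections.
\begin{enumerate}
\item The shifts $b_0(H)$ and $d_l(H)$ must be replaced by those of Proposition \ref{explicit}. For instance, $b_0(H)$ has to be half the sum of the roots in $\n$. For the complex hyperbolic plane this is the length of the real root, while the printed formula gives $3/2$ times that length.
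\item For one class of Cartan subgroups of $Sp(n,\R)$, $n\ge3$, the definition in \cite{D1} presupposes a complex structure that $M/K_M$ does not inherit from $X$. Our definition covers this class.
\item The $L^2$-terms carry the weight $\tr\ph(\ga)$, as they do in the heat trace formula of \cite{D1}, rather than $\dim\ph$. The two agree if the lift of $g_\Ga$ is trivial on the fibres over the fixed points.
\item In \cite{D1}, $\ph$ is a representation of $\Ga$ fixed by conjugation with $g$, and it is used that $s(x)\mapsto s(gx)$ is an involution on sections. This requires $\ph(g^2)=1$, which is our setting with $\ph(g)=1$. In general $\ph$ is a sum of representations with $\ph(g^2)=\omega^2$ scalar, and we extend these by $\ph(g)=\omega$. The logarithms of the zeta functions and torsions of \cite{D1} are then $\omega^{-1}$ times ours. The formula survives in that form, but the orders need not be integers.
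\end{enumerate}
We do not reprove the Euler product or the description of the divisors by $\n$-cohomology, which are separate results of \cite{D1}.

\begin{center}{\bf Notation}\end{center}

Lie algebras are real, $\g=\k\oplus\p$ is the Cartan decomposition, and $J$ is the complex structure of $\p$. The Killing form $\langle\,,\rangle$ defines all metrics and Casimir operators. The Casimir operator of $G$ is $C$. For $x\in G$ let $|x|$ be the distance from $eK$ to $xK$. Centralizers are indicated by subscripts. The letters $c,\epsilon$ denote positive constants that may change from line to line.

The Haar measure of a reductive group is the product of the Riemannian measure of its symmetric space and the probability measure of a maximal compact subgroup. Orbital integrals are written $\CO_\ga(f)=\int_{G_\ga\bs G}f(x^{-1}\ga x)\,dx$. A graded module is regarded as a virtual module, so traces on it are supertraces.

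\section{Determinants and torsion}

\subsection{The compact case}

Let $\theta(t)$ have an asymptotic expansion in powers of $t^{1/2}$ as $t\to0$, and let $\theta(t)=h+O(e^{-\epsilon t})$ as $t\to\infty$. For $\Re\la>0$ put
$$
\Det_\theta(\la)=\exp\left(-\frac{d}{dz}\Big|_{z=0}\frac1{\Ga(z)}\int_0^\infty t^{z-1}e^{-\la t}\theta(t)\,dt\right),
$$
where the integral is continued analytically in $z$. The constant function $h$ gives $\la^h$. Hence
\begin{equation}\label{limit}
\Det_\theta(\la)=\la^h\Det_{\theta-h}(\la),
\end{equation}
and the last factor is holomorphic and zero free for $\Re\la>-\epsilon$. We call $\Det_{\theta-h}(0)$ the {\bf determinant} of $\theta$.

Let $V$ be a finite dimensional unitary $K$-module. Let $\psi$ be a finite dimensional representation of $\Ga'$, not necessarily unitary, with dual $\breve\psi$. The functions $s:G\to V_{\breve\psi}\otimes V$ with
$$
s(\ga xk)=(\breve\psi(\ga)\otimes k^{-1})s(x),\qquad\ga\in\Ga,\ k\in K,
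$$
are the sections of a bundle on $X_\Ga$. On them $-C$ is a generalized Laplacian, and it commutes with the involution $g^*s(x)=\breve\psi(g)^{-1}s(gx)$. Put
$$
\theta_{V,\psi}(t)=\tr(g^*e^{tC}),
$$
and extend this additively to virtual $V$ and $\psi$.

As in \cite{D1}, we label $\p_\C=\p_+\oplus\p_-$ so that $V=\wedge^q\p_-$ gives the $(0,q)$-forms. For this $V$ and $\psi=\ph$, the operator $-C$ is the Hodge Laplacian $\lap_{0,q,\ph}$, by Kuga's lemma \cite[II.2]{BW}. The function $\theta_{V,\ph}$ has a small time expansion \cite[Ch.~6]{BGV} and tends exponentially to $\tr(g^*|\ker\lap_{0,q,\ph})$. Its determinant is the {\bf equivariant determinant} $\det_g(\lap_{0,q,\ph})$. The {\bf equivariant holomorphic torsion} is
$$
T_{g,hol}(X_\Ga,\ph)=\prod_q{\det}_g(\lap_{0,q,\ph})^{q(-1)^q}.
$$

\subsection{The $L^2$-case}

On $X$ we have $e^{tC}s(x)=\int_Gk^V_t(y^{-1}x)s(y)\,dy$ with a smooth $\operatorname{End}(V)$-valued kernel. Put $f^V_t=\tr k^V_t$. Kato's inequality and comparison with the Euclidean heat kernel \cite{DGM} give
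\begin{equation}\label{gauss}
\|k^V_t(x)\|\le c\,t^{-\dim X/2}e^{ct-|x|^2/4t}\qquad(t>0).
\end{equation}
Locally uniformly in $t>0$, all derivatives of $k_t^V$ decay faster than any exponential in $|x|$; see \cite[\S2]{BM}. The invariant measure on a semisimple conjugacy class grows at most exponentially \cite[Ch.~4]{Bi}, so orbital integrals of such functions converge absolutely. The same holds for the reductive subgroups of $G$ used below.

For elliptic $\ga\in\Ga g$ and $V=\wedge^q\p_-$, the $L^2$-trace of the heat operator of the Laplacian $\tilde\lap_{0,q}$ on $X$ is
$$
\tr_{\Ga_\ga}(\ga^*e^{-t\tilde\lap_{0,q}})=\vol(\Ga_\ga\bs G_\ga)\,\CO_\ga(f_t^V).
$$
It has a small time expansion, by the same local calculation as on $X_\Ga$. Replacing $k_t=k_t^V$ by the kernel $k_\infty$ of the projection onto $\ker\tilde\lap_{0,q}$ defines $\tr_{\Ga_\ga}(\ga|\ker\tilde\lap_{0,q})$. The next lemma serves only to make the $L^2$-torsion well defined, a point taken as known in \cite{D1}.

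\begin{lemma}
As $t\to\infty$ we have $\CO_\ga(\tr k_t)=\CO_\ga(\tr k_\infty)+O(e^{-\epsilon t})$.
\end{lemma}

\prf
Let $\Xi$ be Harish-Chandra's spherical function; it satisfies $\Xi(x)\ge e^{-c|x|}$. We quote three facts.
\begin{itemize}
\item The nonzero spectrum of $\tilde\lap_{0,q}$ is bounded away from $0$ \cite[1.4.A]{Gr}.
\item The matrix coefficient of $K$-finite vectors $u,v\in L^2(G)$ is at most $c\|u\|\|v\|\,\Xi$, where $c$ depends only on the dimensions of the $K$-modules they generate \cite{CHH}.
\item $\Xi(x)(1+|x|)^{-N}$ has a finite orbital integral at $\ga$ for large $N$ \cite[Thm.~6]{HC}.
\end{itemize}
Since $k_t-k_\infty$ is the convolution square of $k_{t/2}-k_\infty$, the first two facts give $\|k_t(x)-k_\infty(x)\|\le ce^{-\epsilon t}\Xi(x)$ for $t\ge2$. With a smaller $\epsilon$ it follows that
$$
\|k_t(x)-k_{t+1}(x)\|\le ce^{-\epsilon t}\,\Xi(x)(1+|x|)^{-N}.
$$
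Indeed, for $|x|\le Rt$ the last factor costs only a power of $t$. For $|x|\ge Rt$, with $R$ large, the bound follows from (\ref{gauss}). Sum over $t,t+1,\dots$ and apply the third fact.
\qed

So $\tr_{\Ga_\ga}(\ga^*e^{-t\tilde\lap_{0,q}})$ has a determinant $\det^{(2)}_\ga(\lap_{0,q})$. The {\bf equivariant holomorphic $L^2$-torsion} is
$$
T^{(2)}_{\ga,hol}(X_\Ga)=\prod_q{\det}^{(2)}_\ga(\lap_{0,q})^{q(-1)^q}.
$$

\section{The heat kernel and its equivariant trace}

\subsection{The trace formula}

As $\Ga'$ is a cocompact lattice, each $\ga\in\Ga'$ is semisimple and $\Ga_\ga\bs G_\ga$ is compact.

\begin{proposition}\label{trace}
For all $V$ and $\psi$,
$$
\theta_{V,\psi}(t)=\sum_{[\ga]\subset\Ga g}\vol(\Ga_\ga\bs G_\ga)\tr\psi(\ga)\,\CO_\ga(f^V_t).
$$
The absolute values of the nonelliptic terms have sum at most $ce^{ct-1/(ct)}$.
\end{proposition}

\prf
Let $\CF$ be a relatively compact fundamental domain for $\Ga$ in $G$. The number of $\ga\in\Ga g$ with $|\ga|\le R$, and the norms $\|\psi(\ga)\|$ of these elements, are $O(e^{cR})$. By (\ref{gauss}) we may therefore sum the heat kernel of $X$ over $\Ga$ to get that of $X_\Ga$. This gives
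$$
\theta_{V,\psi}(t)=\sum_{\ga\in\Ga g}\tr\psi(\ga)\int_\CF f^V_t(x^{-1}\ga x)\,dx,
$$
and the formula follows on collecting conjugate terms. For nonelliptic $\ga$ the numbers $|x^{-1}\ga x|$ have a common positive lower bound, so (\ref{gauss}) also gives the estimate.
\qed

We write $\theta^{ne}_{V,\psi}$ for the sum of the nonelliptic terms.

For a unit vector $Y\in\p$ put
$$
A=\exp\R Y,\qquad K_M=K_Y,\qquad\p_M=\{U\in\p:[Y,U]=0,\ U\perp Y\}.
$$
The centralizer of $Y$ is $M\times A$, where $M=K_M\exp\p_M$. Let $\n$ be the sum of the eigenspaces of $\ad Y$ with positive eigenvalue, and $N=\exp\n$. Let $\rho_P=\frac12\tr(\ad(\cdot)|\n)\in(\m\oplus\a)^*$ and $b=\rho_P(Y)$.

A nonelliptic $\ga\in\Ga'$ is conjugate to some $me^{lY}$ with $m\in K_M$ and $l>0$. The {\bf length} $l=l_\ga$ and the $K$-orbit of the {\bf direction} $Y$ are determined by $\ga$. Given $Y$, so is the $K_M$-conjugacy class of $m$. We always write $\ga$ in this form, conjugating $\Ga$ accordingly. Then $G_\ga=M_m\times A$. Let $f_t^{M,W}$ be the analogue of $f_t^V$ for the group $M$ and a $K_M$-module $W$.

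\begin{lemma}\label{descent}
For $\ga=me^{lY}$,
$$
\CO_\ga(f^V_t)=\frac{e^{-bl}}{\det(1-\ga^{-1}|\n)}\,
\frac{e^{-t|\rho_P|^2-l^2/4t}}{\sqrt{4\pi t}}\ \CO^M_m\big(f^{M,V|K_M}_t\big).
$$
\end{lemma}

\prf
Write the Haar measure of $G=(MA)NK$ as $dy\,dn\,dk$, and put $\delta(y)=|\det(y|\n)|$. If $y\in MA$ is conjugate to $\ga$ in $MA$, then $n\mapsto y^{-1}n^{-1}yn$ is a diffeomorphism of $N$ with Jacobian $\det(1-\ga^{-1}|\n)>0$. Therefore
$$
\CO_\ga(f^V_t)=\frac{\CO^{MA}_\ga(F_t)}{\det(1-\ga^{-1}|\n)},\qquad
F_t(y)=\int_Nf^V_t(yn)\,dn=\frac1{\delta(y)}\int_Nf^V_t(ny)\,dn.
$$

Left $N$-invariant sections on $X$ are the same as sections on $MA/K_M$. On them $e^{tC}$ has the kernel $\int_Nk_t^V(ny)\,dn$. Take dual bases $U_i$ of $\n$ and $\bar U_i$ of the opposite nilradical. Then
$$
C=C_{MA}-\sum[U_i,\bar U_i]+2\sum U_i\bar U_i.
$$
The last sum vanishes on such sections at the points of $MA$, and $\sum[U_i,\bar U_i]$ is the vector dual to $2\rho_P$. So $C$ acts as $\delta^{1/2}(C_{MA}-|\rho_P|^2)\delta^{-1/2}$. By uniqueness of bounded solutions of the heat equation,
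$$
F_t=e^{-t|\rho_P|^2}\delta^{-1/2}f_t^{MA,V|K_M}.
$$
Finally $\delta(\ga)=e^{2bl}$, and the heat kernel of $M\times A$ is the product of those of $M$ and of the real line.
\qed

\subsection{Clifford modules}

A {\bf Clifford module} at $Y$ is a finite dimensional graded unitary $K_M$-module $E$ with an equivariant linear map $\cl$ from $\p_M$ to the odd skew-adjoint endomorphisms of $E$, such that $\cl(U)^2=-|U|^2$.

The torsion provides an example. Write $U_-$ for the component of $U\in\p$ in $\p_-$, and let $\q$ be the orthogonal complement of $Y_-$ in $\p_-$. We have $J=\ad U_0$ with $U_0$ central in $\k$. For $U\in\p_M$ this gives $\langle JY,U\rangle=\langle U_0,[Y,U]\rangle=0$, so $U_-\in\q$. Hence $\wedge\q$, graded by parity, is a Clifford module with $\cl(U)=\sqrt2\,(U_-\wedge\,\cdot\,-\iota(U_-))$. Since $K_M$ fixes $Y_-$, we have $\wedge^q\p_-=\wedge^q\q\oplus\wedge^{q-1}\q$ as $K_M$-modules. Thus
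\begin{equation}\label{restr}
V_{tor}:=\sum_qq(-1)^q\wedge^q\p_-\qquad\text{satisfies}\qquad V_{tor}|_{K_M}=-\wedge\q.
\end{equation}

\begin{lemma}\label{lift}
For every Clifford module $E$ at $Y$ there is a virtual $K$-module $V_E$ whose restriction to $K_Y$ is $E$, and whose restriction to $K_{Y'}$ is zero for every unit vector $Y'\notin KY$.
\end{lemma}

\prf
Let $\mathbb S\subset\mathbb D$ be the unit sphere and the unit ball of $\p$. The normal space of the orbit $KY$ in $\mathbb S$ at $Y$ is $\p_M$. So the orbit has an invariant open neighbourhood $K\times_{K_M}\p_M$. Over the point $[k,U]$ of this neighbourhood consider the map $\cl(U):E^{even}\to E^{odd}$. It is invertible off the compact zero section. It therefore defines a compactly supported class in equivariant $K$-theory, as in \cite{ABS}, which we extend by zero to $\xi\in K_K(\mathbb S)$. This class restricts to $E$ at $Y$ and to zero at every $Y'\notin KY$.

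Now $\p$ is a complex $K$-module. The Thom isomorphism \cite[Prop.~3.2]{Seg} gives $K^1_K(\mathbb D,\mathbb S)\cong K^1_K(\mathrm{pt})=0$. By the exact sequence of the pair, $\xi$ is the restriction of an element $V_E$ of $K_K(\mathbb D)$, which is the representation ring of $K$.
\qed

\begin{lemma}\label{vanish}
Let $E$ be a Clifford module at $Y$ and $\ga=me^{lY}$. Then $\CO_m^M(f_t^{M,E})=0$ unless $\ga$ lies in a Cartan subgroup with split part $A$.
\end{lemma}

\prf
Let $T$ be a maximal torus of the centralizer of $m$ in $K_M$. Suppose first that $m$ and $T$ have no common nonzero fixed vector in $\p_M$. Then $\a\oplus\t$ is a Cartan subalgebra of $\g_\ga$. Since $G$ is connected and $\ga$ is semisimple, $\g_\ga$ has the same rank as $\g$. So the centralizer of $\a\oplus\t$ is a Cartan subgroup with split part $A$, and it contains $\ga$.

Now suppose that they fix some $U\ne0$. The odd isomorphism $\cl(U)$ commutes with $m^{-1}T$, so the character $\chi_E$ vanishes on $m^{-1}T$. Every element of the component $m^{-1}K_M^0$ is conjugate to an element of $m^{-1}T$ \cite[IV.4]{BtD}. Hence $\chi_E$ vanishes on this component.

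Let $\Omega$ be the sum of the squares of an orthonormal basis of $\k_M$. Let $P_t$ be the heat kernel of the elliptic left invariant operator $C_M+2\Omega$ on $M$. On sections $\Omega$ acts through the endomorphism $E(\Omega)$, so that, as in \cite[\S2]{BM},
$$
f_t^{M,E}(x)=\int_{K_M}P_t(kx)\tr\big(E(k)e^{-2tE(\Omega)}\big)\,dk.
$$
The trace is $\sum_j(-2t)^j\Omega^j\chi_E(k)/j!$, which vanishes on $m^{-1}K_M^0$. The kernel $P_t$ is supported in $M^0$. Thus $f_t^{M,E}$ vanishes on $mM^0$. Being invariant under conjugation by $K_M$, it vanishes on the conjugacy class of $m$.
\qed

From each of the finitely many conjugacy classes of Cartan subgroups of splitrank one choose a member $H=AB$ with $B\subset K$ and $\a\subset\p$. Choose a unit vector $Y=Y_H\in\a$. The central element $\exp\pi U_0$ of $K$ takes $Y$ to $-Y$, so each class in $\CE_H(\Ga g)$ is represented by some $me^{lY}$ with $m\in B$ and $l>0$. The algebra $\b$ is maximal abelian in $\k_M$, so $Y$ determines $H$ up to conjugacy. Hence the orbits $KY_H$ are distinct and the sets $\CE_H(\Ga g)$ are disjoint.

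Fix such an $H$. As $\b$ is a compact Cartan subalgebra of $\m$, the dimension of $\p_M$ is even and $\rho_P$ vanishes on $\m$. Write $\rho,\rho_M,\rho_{K_M}$ for half sums of positive roots of $\g,\m,\k_M$. Then $b_H:=b=|\rho_P|$ and $|\rho|^2=|\rho_M|^2+b^2$.

A Clifford module $E$ has a Dirac operator $D=\sum\cl(U_i)U_i$ on $M/K_M$, where $(U_i)$ is an orthonormal basis of $\p_M$. As a $\k_M$-module, $E=S(\p_M)\otimes W$, where $S$ denotes the spin module. Parthasarathy's formula \cite{Pa}, \cite[II.6]{BW} states that
\begin{equation}\label{parth}
D^2=-C_M+\kappa,\qquad\kappa=|\eta+\rho_{K_M}|^2-|\rho_M|^2
\end{equation}
on the part where $W$ has highest weight $\eta$. The endomorphism $\kappa$ is even and commutes with $K_M$ and $\cl(\p_M)$. So its eigenspaces are Clifford modules.

\begin{lemma}\label{index}
For $m\in K_M$, the orbital integral $\ind(m,E)$ at $m$ of the supertrace of the kernel of $e^{-tD^2}$ does not depend on $t$.
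\end{lemma}

\prf
Let $p$ be the kernel of the odd operator $De^{-tD^2/2}$. The $t$-derivative is minus the integral of $\int_M\tr(p(y^{-1}x)p(y))\,dy$ over the conjugacy class of $m$. Substitute $z=y^{-1}x$ and exchange the two odd factors. The inner integral becomes $-\int_M\tr(p(xz^{-1})p(z))\,dz$. The measure on the class is invariant under $x\mapsto z^{-1}xz$, which turns $xz^{-1}$ into $z^{-1}x$. So the derivative equals its own negative.
\qed

\begin{lemma}
Every eigenvalue of $\kappa$ on $\wedge\q$ is smaller than $b^2$.
\end{lemma}

\prf
By (\ref{parth}) we must show that $\Lambda=\eta+\rho_{K_M}$ is shorter than $\rho$. As a real module $\q\cong\p_M\oplus\mathfrak r$, with $\mathfrak r\subset[\k,Y]\cong\k/\k_M$. Thus $W=(\det\q)^{1/2}\otimes S(\mathfrak r)$. It follows that $\Lambda$ is half a sum of $\b$-weights of $\p$, $\k/\k_M$ and $\k_M$, with at most one weight from each opposite pair.

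Let $\xi\in i\b$ be dual to $\Lambda$. Order the roots of $\a\oplus\b$ so that $\xi$ is dominant. Then
$$
|\xi|^2=\Lambda(\xi)\le\frac12\sum_{\alpha>0}\alpha(\xi)=\rho(\xi)\le|\rho||\xi|.
$$
So $|\Lambda|\le|\rho|$, with equality only if $\xi$ is dual to $\rho$. But $\rho$ is regular, whereas $\xi$ commutes with $JY\notin\a\oplus\b$.
\qed

For $d>0$ let $E_{H,d}$ be the eigenspace of $\kappa$ on $\wedge\q$ with eigenvalue $b^2-d^2$. From now on $d$ runs over the finitely many values for which this space is nonzero. By the last two lemmas,
\begin{equation}\label{pure}
\wedge\q=\bigoplus_dE_{H,d},\qquad
e^{-tb^2}\CO^M_m(f_t^{M,E_{H,d}})=e^{-td^2}\ind(m,E_{H,d}).
\end{equation}

\subsection{The heat trace}

Let $[\ga]\in\CE_H(\Ga g)$, with $\ga=me^{lY}$ and $m\in B$. Let $X_m$ be the fixed set of $m$ in $M/K_M$. It is the symmetric space of $M_m$.

The Clifford module $\wedge\p_{M,\C}$ has the Dirac operator $d+d^*$. Let $t\to0$ in Lemma \ref{index}. The local equivariant Gauss--Bonnet theorem \cite[Ch.~6]{BGV} shows that $e(m):=\ind(m,\wedge\p_{M,\C})$ is the constant Euler density of $X_m$. It is nonzero because $M_m$ has the compact Cartan subalgebra $\b$ \cite[\S3]{Ser}. The {\bf monodromy factor} and the {\bf first higher Euler number} are
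$$
L^M(\ga,E)=\frac{\ind(m,E)}{e(m)},\qquad
\chi_{_1}(\Ga_\ga)=\sum_jj(-1)^j\dim H^j(\Ga_\ga,\R).
$$
The {\bf multiplicity} is $\mu_\ga=l_\ga/l_0$, where $l_0$ is the length of the primitive element of $\Ga_\ga$ underlying $\ga^2$.

\begin{lemma}\label{weight}
We have $\vol(\Ga_\ga\bs G_\ga)\ind(m,E)=-l_\ga\,\chi_{_1}(\Ga_\ga)L^M(\ga,E)/\mu_\ga$.
\end{lemma}

\prf
The group $\Ga_\ga$ acts freely and cocompactly on $X_m\times\R$, by translations on the second factor. The stabilizer of a point $x\in X_m$ acts freely and properly on $\{x\}\times\R$ and contains $\ga^2$. So it is infinite cyclic. As $\ga^2$ is trivial on $X_m$, any $\sigma$ in this stabilizer has finite order on $X_m$. The eigenvalues of its differential at $x$ are eigenvalues of $\Ad(\sigma)$. By neatness $\sigma$ is trivial on $X_m$.

Thus all these stabilizers coincide. They contain every root of $\ga^2$ in $\Ga_\ga$, since an isometry of finite order of $X_m$ has a fixed point. Their generator therefore has length $l_0$.

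It follows that $\Ga_\ga\bs(X_m\times\R)$ is a principal circle bundle, with fibres of length $l_0$, over a compact manifold $\Sigma$ locally isometric to $X_m$. The differential of the $\R$-coordinate is a closed form with nonzero integral over the fibres. By Leray--Hirsch the Poincar\'e polynomial of $\Ga_\ga$ is $(1+x)$ times that of $\Sigma$. Hence $\chi_{_1}(\Ga_\ga)=-\chi(\Sigma)$, and Gauss--Bonnet gives
$$
\vol(\Ga_\ga\bs G_\ga)\,e(m)=l_0\vol(\Sigma)\,e(m)=l_0\,\chi(\Sigma)=-l_0\,\chi_{_1}(\Ga_\ga).
$$
Multiply by $L^M(\ga,E)$.
\qed

For $E=E_{H,d}$ put
\begin{align*}
a_E(\ga)&=\frac{\chi_{_1}(\Ga_\ga)L^M(\ga,E)}{\mu_\ga\det(1-\ga^{-1}|\n)},\\
\vartheta_{E,\psi}(t)&=\sum_{[\ga]\in\CE_H(\Ga g)}a_E(\ga)\tr\psi(\ga)\,l_\ga e^{-bl_\ga}\,
\frac{e^{-td^2-l_\ga^2/4t}}{\sqrt{4\pi t}}.
\end{align*}

\begin{theorem}\label{heat}
The absolute values of the terms of $\vartheta_{E,\psi}(t)$ have sum at most $ce^{ct-1/(ct)}$. Moreover
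$$
\theta^{ne}_{V_E,\psi}=-\vartheta_{E,\psi},\qquad
\theta^{ne}_{V_{tor},\psi}=\sum_{H,d}\vartheta_{E_{H,d},\psi}.
$$
\end{theorem}

\prf
Apply Lemma \ref{descent} to each nonelliptic term of Proposition \ref{trace}. For $V_E$, Lemma \ref{lift} removes the classes with direction outside $KY_H$. Lemma \ref{vanish} removes the remaining classes outside $\CE_H(\Ga g)$. By (\ref{pure}) and Lemma \ref{weight}, the terms left are those of $-\vartheta_{E,\psi}$. This proves the first identity and the estimate.

For $V_{tor}$ use (\ref{restr}). Lemma \ref{vanish} leaves only the sets $\CE_H(\Ga g)$, and (\ref{pure}) and Lemma \ref{weight} apply as before.
\qed

The rest of this section compares our definitions with those of \cite{D1}. It is not needed in Section 3. Recall that $H$ is the Cayley transform of a compact Cartan subgroup in a noncompact root $\beta$.

\begin{proposition}\label{explicit}
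Let $G$ be simple.

{\rm(a)} If $\beta$ is long, then $\p_M$ is $J$-stable. Write $\q=\p_{M,-}\oplus\n_-$. The modules $E_{H,d}$ are the $\wedge\p_{M,-}\otimes\wedge^j\n_-$ for $0\le j\le\dim\n_-$, with
$$
d=d_j=(1+\dim\n_--j)\,|\beta|/2,\qquad b_H=d_0.
$$

{\rm(b)} If $\g=\mathfrak{so}(2,2k+1)$ and $\beta$ is short, then the only module is $\wedge\p_{M,\C}$. Here $L^M=1$ and $d=b_H=(2k+1)|\beta|/2$.
\end{proposition}

\prf
(a) We argue as in \cite[\S1]{MS}. Order the roots so that those of $\p_-$ are positive and $\beta$ is the highest. Grade $\g_\C=\g^{-2}\oplus\dots\oplus\g^2$ by the coroot $\beta^\vee$. Then $\dim\g^2=1$ and $\g^0=\C\beta^\vee\oplus\m_\C$. So $\p_M$ is $J$-stable and $\n_-=\p_-\cap\g^1$.

Bracketing with $\g^{-2}$ identifies $\n_-$, as a $K_M$-module, with $\k_\C\cap\g^{-1}$. This is the abelian nilradical of a parabolic subalgebra of $\k_\C$. By Kostant's theorem \cite{Ko}, the highest weights of its $j$-th exterior power have the form $w\rho-\rho$, with $w$ in the Weyl group of $K$. They take the value $-j$ on $\beta^\vee$.

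In (\ref{parth}) we have $W=(\det\p_{M,-})^{1/2}\otimes\wedge^j\n_-$. Since $\rho|_\b=\rho_M$, we get $\eta+\rho_{K_M}=w\rho|_\b$. So $d$ is the length of the component of $w\rho$ along $\beta$, namely $|\rho(\beta^\vee)-j|\,|\beta|/2$. Finally $\rho(\beta^\vee)=1+\dim\n_-$ and $b_H=\rho(\beta^\vee)|\beta|/2$.

(b) Here $\p=\R^2\otimes\R^{2k+1}$, $Y=e_1\otimes v$ and $\p_M=e_2\otimes v^\perp$. So $\q\cong\p_{M,\C}$, and $\kappa=0$ by Kuga's lemma. The value of $b_H$ follows from $\dim\n=2k+1$.
\qed

The factor $L^M(\ga,\tau)$ of \cite{D1} is the quotient of the orbital integrals of two compactly supported functions on $M$. Their traces in irreducible unitary representations are the indices for $\wedge\p_{M,-}\otimes\breve\tau$ and for $\wedge\p_{M,\C}$. Our heat supertraces have the same traces, hence the same orbital integrals.

So in case (a) the function (\ref{zeta}) is Deitmar's $(Z^{g,0}_{H,\tau,\ph})^{(-1)^j}$ with $\breve\tau=\wedge^j\n_-$. (We read the exponent in his definition with a minus sign, as in \cite{D2}, and restore a dual.) In case (b), and for $\g=\mathfrak{sl}_2(\R)$, it is his $Z^g_{H,1,\ph}$. The only remaining case is a short root of $\mathfrak{sp}(n,\R)$, $n\ge3$. There $\m=\mathfrak{sl}_2(\R)\oplus\mathfrak{sp}(n-2,\R)$, and the first summand gives a totally real subspace of $\p$.

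\section{The zeta functions}

Let $E=E_{H,d}$. For a virtual representation $\psi$ of $\Ga'$ put
$$
Z_{E,\psi}(s)=\exp\Big(-\sum_{[\ga]\in\CE_H(\Ga g)}a_E(\ga)\tr\psi(\ga)\,e^{-sl_\ga}\Big).
$$
For $\psi=\ph$ this is (\ref{zeta}). Recall that
$$
\int_0^\infty\frac{l\,e^{-tz^2-l^2/4t}}{\sqrt{4\pi t}}\,\frac{dt}t=e^{-zl}\qquad(z,l>0).
$$
With the estimate in Theorem \ref{heat}, this shows that the series converges absolutely for large $\Re s$, and that for large $\la$
\begin{equation}\label{laplace}
\log Z_{E,\psi}\big(b+\sqrt{\la+d^2}\,\big)=-\int_0^\infty e^{-\la t}\vartheta_{E,\psi}(t)\,\frac{dt}t.
\end{equation}

\begin{proposition}\label{noell}
If $\tr\psi(\ga)=0$ for all elliptic $\ga\in\Ga g$, then $Z_{E,\psi}$ extends to a meromorphic function on $\C$.
\end{proposition}

\prf
The trace formula has no elliptic terms, so $-\vartheta_{E,\psi}=\theta_{V_E,\psi}$. Let $\Phi(\la)$ be the function (\ref{laplace}).

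A generalized Laplacian on a compact manifold, self-adjoint or not, has compact resolvent and finite dimensional generalized eigenspaces. Its heat operator has trace norm at most $ct^{-\dim X/2}e^{ct}$; see \cite[Ch.~2]{BGV} and \cite{Mu}. For $N>\dim X/2$ we may therefore differentiate to get
$$
\Phi^{(N)}(\la)=(-1)^N(N-1)!\,\tr\big(g^*(\la-C)^{-N}\big),
$$
and the right side is meromorphic on $\C$.

Let $\la_0$ be an eigenvalue of $C$, and let $r$ be the supertrace of $g^*$ on its generalized eigenspace. It is an integer because $g^*$ is an involution. On that space $g^*$ commutes with the nilpotent operator $C-\la_0$. Hence $\tr(g^*(\la-C)^{-N})$ has principal part $r(\la-\la_0)^{-N}$. So $\Phi^{(N)}$ has the same principal part as the $N$-th derivative of $-r\log(\la-\la_0)$.

Choose a meromorphic function $h$ with order $-r$ at each $\la_0$ and with no other zeros or poles. Then $\Phi-\log h$ has an entire $N$-th derivative, so $e^\Phi$ is meromorphic on $\C$. Now substitute $\la=(s-b)^2-d^2$.
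\qed

\begin{theorem}\label{cont}
The function $Z_{E,\ph}$ extends to a meromorphic function on $\C$.
\end{theorem}

\prf
Let $\chi$ be the character of the $G$-module $F=\wedge^{\dim\n}\g_\C$, and put
$$
Q=\prod_{j=0}^{\dim F}(\chi^2-j^2).
$$
This is the character of a virtual representation of $G$, which we also call $Q$. If $\ga\in\Ga g$ is elliptic, then $\ga^2$ is an elliptic element of $\Ga$, so $\ga^2=1$. Then $\chi(\ga)$ is an integer of absolute value at most $\dim F$, and $Q(\ga)=0$. By Proposition \ref{noell}, the function $Z_{E,\ph\otimes Q^j}$ is meromorphic on $\C$ for every $j\ge1$.

The largest eigenvalue of $Y$ on $F$ is $2b$. It occurs only on the line $\wedge^{\dim\n}\n$, where $K_M$ acts by $\pm1$. Hence $\chi(me^{lY})=\pm e^{2bl}(1+O(e^{-\epsilon l}))$, uniformly in $m\in K_M$. With $\nu=4b(1+\dim F)$ it follows that
$$
u(\ga):=1-e^{-\nu l_\ga}Q(\ga)=O(e^{-\epsilon l_\ga})\qquad\text{on }\CE_H(\Ga g).
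$$
Expanding $u^k$ by the binomial theorem gives, for large $\Re s$,
$$
\prod_{j=0}^kZ_{E,\ph\otimes Q^j}(s+j\nu)^{(-1)^j\binom kj}
=\exp\Big(-\sum_{[\ga]}a_E(\ga)\tr\ph(\ga)\,u(\ga)^ke^{-sl_\ga}\Big).
$$
Suppose the series for $\log Z_{E,\ph}$ converges absolutely for $\Re s>s_0$. Then the right side is holomorphic and zero free for $\Re s>s_0-k\epsilon$. On the left, the factor with $j=0$ is $Z_{E,\ph}(s)$, and all the others are meromorphic on $\C$. So $Z_{E,\ph}$ is meromorphic for $\Re s>s_0-k\epsilon$, and $k$ is arbitrary.
\qed

Let $n_{H,d}\in\Z$ be the order of $Z_{E_{H,d},\ph}$ at $s=b_H+d$. Define
$$
Z^g_{H,\ph}(s)=\prod_dZ_{E_{H,d},\ph}(s+b_H+d),\qquad
c^g(X_\Ga,\ph)=\prod_{H,d}(2d)^{n_{H,d}}.
$$

\begin{theorem}\label{main}
Each $Z^g_{H,\ph}$ is meromorphic on $\C$. The order at $s=0$ of $Z^g_\ph=\prod_HZ^g_{H,\ph}$ is
$$
n_0=\sum_qq(-1)^q\Big(\tr(g^*|\ker\lap_{0,q,\ph})
-\sum_{[\ga]\in\Ell(\Ga g)}\tr\ph(\ga)\tr_{\Ga_\ga}(\ga|\ker\tilde\lap_{0,q})\Big).
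$$
The function $R^g_\ph(s)=Z^g_\ph(s)s^{-n_0}/c^g(X_\Ga,\ph)$ has the value
$$
R^g_\ph(0)=\frac{T_{g,hol}(X_\Ga,\ph)}{\prod_{[\ga]\in\Ell(\Ga g)}T^{(2)}_{\ga,hol}(X_\Ga)^{\tr\ph(\ga)}}.
$$
\end{theorem}

\prf
The first claim follows from Theorem \ref{cont}. Let $T$ be the quotient of torsions in the statement, and put $\theta=\theta^{ne}_{V_{tor},\ph}$. By Proposition \ref{trace},
$$
\theta(t)=\sum_qq(-1)^q\Big(\tr(g^*e^{-t\lap_{0,q,\ph}})
-\sum_{[\ga]\in\Ell(\Ga g)}\tr\ph(\ga)\tr_{\Ga_\ga}(\ga^*e^{-t\tilde\lap_{0,q}})\Big).
$$
So $\theta(t)=n_0+O(e^{-\epsilon t})$ as $t\to\infty$, and the determinant of $\theta$ is $T$. By (\ref{limit}), $\Det_\theta(\la)\sim T\la^{n_0}$ as $\la\downarrow0$.

On the other hand $\theta$ vanishes to infinite order at $t=0$, so
$$
\log\Det_\theta(\la)=-\int_0^\infty e^{-\la t}\theta(t)\,\frac{dt}t.
$$
Theorem \ref{heat} and (\ref{laplace}) now give
$$
\Det_\theta(\la)=\prod_{H,d}Z_{E_{H,d},\ph}\big(b_H+\sqrt{\la+d^2}\,\big)
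$$
for large $\la$, and hence for $\Re\la>0$ by analytic continuation.

Write $Z_{E_{H,d},\ph}(b_H+d+s)\sim z_{H,d}\,s^{n_{H,d}}$ as $s\to0$. Since $d>0$, we have $\sqrt{\la+d^2}-d\sim\la/2d$. Letting $\la\downarrow0$ we obtain
$$
T\la^{n_0}\sim\prod_{H,d}z_{H,d}\Big(\frac{\la}{2d}\Big)^{n_{H,d}}.
$$
Therefore $n_0=\sum n_{H,d}$, which is the order of $Z^g_\ph$ at zero, and
$$
T=\frac{\prod z_{H,d}}{c^g(X_\Ga,\ph)}=R^g_\ph(0).
$$
\qed

\end{document}
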